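# Cayley graphs on groups with commutator subgroup of order $pq$ are hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ and $q$ be distinct primes. We prove that a connected Cayley graph on a finite group has a hamiltonian cycle whenever the commutator subgroup of the group has order $pq$. This solves a problem posed by D. Marušič in 1985.

## 1. Introduction

Connected Cayley graphs on abelian groups of order at least $3$ are hamiltonian. The same is conjectured for every finite group $G$ of order at least $3$, and one line of attack is to restrict the commutator subgroup $G'$. Its starting point is the following theorem.

**Theorem 1.1** (Marušič [8], Durnberger [3, 4], Keating–Witte [6]). *If $|G|\ge3$ and $G'$ is trivial or cyclic of prime-power order, then all connected Cayley graphs on $G$ are hamiltonian.*

The first case beyond this theorem is recorded in [10].

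**Research Problem 1.2** (Marušič, 1985). *Prove the same conclusion when $|G'|$ is a product of two distinct primes.*

Three general cases have been settled.

**Theorem 1.3.** *Suppose $|G'|=pq$, where $p$ and $q$ are distinct primes. All connected Cayley graphs on $G$ are hamiltonian if*

1. *$G$ is nilpotent (Ghaderpour–Morris [5]), or*
2. *$|G|$ is odd (Morris [9]), or*
3. *$q=2$ (Morris [10]).*

Further cases follow from results about groups of particular orders, such as order $8pq$ [1], and the recent theorem of Lehner, Maghsoudi and Miraftab [7] on products of four distinct primes. We solve the problem in full.

**Theorem 1.4.** *Let $G$ be a finite group with $|G'|=pq$, where $p$ and $q$ are distinct primes. Then every connected Cayley graph on $G$ has a hamiltonian cycle.*

The proof uses Theorems 1.1 and 1.3. For two small configurations, of orders $120$ and $36p$, it also quotes a computer-assisted theorem of Morris and Wilk [11]. We do not obtain the analogous statement for cyclic $G'$ of order $p^\mu q^\nu$, which is known when $|G|$ is odd [9]. The obstacle is that several of our cycles are lifted from $G/\mathbb Z_p$ or $G/\mathbb Z_q$, rather than from $G/G'$.

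Sections 2 and 3 contain preliminaries. Section 4 reduces to the situation where no generator is central modulo either prime, and Section 5 treats a family of generalized Petersen graphs. Sections 6–9 divide the remaining cases according to how the generators act on $G'$.

## 2. Some known results

**Notation 2.1.**

- $\operatorname{Cay}(G;S)$ has vertex set $G$, and an edge from $g$ to $gs$ for all $g\in G$ and $s\in S^{\pm1}$. In a quotient $\operatorname{Cay}(G/K;S)$, oriented edges keep their labels in $S^{\pm1}$, so there may be parallel edges.
- A walk is written as its sequence of labels, and starts at the identity unless we say otherwise. An entry $s^k$ stands for $|k|$ steps labelled $s$ or $s^{-1}$, according to the sign of $k$. Powers of walks denote repetition and reversal.
- $[g,h]=ghg^{-1}h^{-1}$.

**Definition 2.2.** Let $K$ be an abelian normal subgroup of $G$. If $C=(s_1,\dots,s_k)$ is a closed walk in $\operatorname{Cay}(G/K;S)$ starting at $gK$, its *voltage* is
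$$\Pi C=g\,s_1\cdots s_k\,g^{-1}\in K.$$

Given coset representatives $\tau$, the voltage is the sum in $K$ of the elements $\tau(v)\,s\,\tau(vs)^{-1}$ over the oriented edges $(v,s)$ of $C$. So it is independent of the starting point, and is an additive function of the net flow of $C$ along the edges.

**Lemma 2.3** (Factor Group Lemma [12, §2.2]). *If $K$ is a cyclic normal subgroup, and the voltage of some hamiltonian cycle in $\operatorname{Cay}(G/K;S)$ generates $K$, then $\operatorname{Cay}(G;S)$ is hamiltonian.*

When $|K|$ is prime, two hamiltonian cycles with different voltages therefore suffice. In particular:

**Corollary 2.4.** *Suppose $K$ is normal of prime order, and $s,t\in S^{\pm1}$ are distinct with $sK=tK$. If some hamiltonian cycle in $\operatorname{Cay}(G/K;S)$ uses $s$, then $\operatorname{Cay}(G;S)$ is hamiltonian.*

A generating set is *irredundant* if none of its proper subsets generates the group.

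**Lemma 2.5** ([3, Lem. 2.8], see [10, Lem. 2.13]). *Let $S$ be an irredundant generating set of $G$, and let $s\in S$ commute with another element of $S$. If $H=\langle S\setminus\{s\}\rangle$ is normal and $\operatorname{Cay}(H;S\setminus\{s\})$ is hamiltonian, then so is $\operatorname{Cay}(G;S)$.*

**Lemma 2.6** ([10, Cor. 2.17]). *If $G'$ is cyclic of order $pq$, and an irredundant generating set $S$ meets $G'$, then $\operatorname{Cay}(G;S)$ is hamiltonian.*

A group is *generalized dihedral* if it has an abelian subgroup of index $2$ that is inverted by an involution outside it.

**Theorem 2.7** (Alspach–Chen–Dean [2]). *A connected Cayley graph of valence at least $3$ on a generalized dihedral group of order divisible by $4$ is hamiltonian.*

**Theorem 2.8** (Morris–Wilk [11]). *Connected Cayley graphs of order $k\ell>2$, with $k<48$ and $\ell$ prime, are hamiltonian.*

## 3. Assumptions, group theory, and standard cycles

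We prove Theorem 1.4 by induction on $|G|$. The Sylow subgroup of $G'$ for the larger prime is normal in $G$ and has abelian automorphism group, so $G'$ centralizes it. Hence $G'=\mathbb Z_p\times\mathbb Z_q$.

**Assumptions 3.1.** We seek a hamiltonian cycle in $\operatorname{Cay}(G;S)$. By Theorems 1.1 and 1.3, Lemmas 2.5 and 2.6, and induction, we may assume:

1. $p$ and $q$ are odd, $|G/G'|$ is even, and $G'\not\subseteq Z(G)$.
2. $S$ is an irredundant generating set, and $S\cap G'=\emptyset$.
3. If $s\in S$ and $G'\subseteq\langle S\setminus\{s\}\rangle$, then $s$ commutes with no other element of $S$. In particular, $S\cap Z(G)=\emptyset$.

These assumptions are symmetric in $p$ and $q$. The letter $\ell$ denotes either prime.

### 3A. Basic group theory

**Notation 3.2.** Identify $G'$ with the additive group of the ring $\mathbb Z_{pq}$, so its generators are the *units*. Conjugation $\gamma\mapsto g\gamma g^{-1}$ is multiplication by a unit $\chi(g)$. We say that

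- $g$ *moves* $\ell$ if $\chi(g)\not\equiv1\pmod\ell$;
- $g$ is *central mod $\ell$* if $[g,h]\equiv0\pmod\ell$ for all $h\in G$;
- $\{a,b\}\subseteq S$ is a *full pair* if $[a,b]$ is a unit.

We use two simple facts without comment. If $[s,t]\not\equiv0\pmod\ell$, then $\mathbb Z_\ell\subseteq\langle s,t\rangle$. Also, if a proper subset of $S$ generates a subgroup containing $G'$, then it does not generate $G/G'$.

**Lemma 3.3.** *Suppose $u$ moves $\ell$, and define $f(g)=[g,u]/(1-\chi(u))$ mod $\ell$. Then, modulo $\ell$, we have $f(u)=0$, $f(\gamma)=\gamma$ for $\gamma\in G'$, and*
$$f(gh)=f(g)+\chi(g)f(h),\qquad [g,h]=(1-\chi(h))f(g)-(1-\chi(g))f(h).$$

*Proof.* Use $[\gamma,u]=(1-\chi(u))\gamma$ and $[gh,u]=[g,u]+\chi(g)[h,u]$. The last formula is the expansion of $f([g,h])$. ∎

So, when $\mathbb Z_\ell$ is not central, $G$ acts on $\mathbb Z_\ell$ by the affine maps $t\mapsto\chi(g)t+f(g)$. An element that is not central mod $\ell$ has a unique *fixed point mod $\ell$*, where a nontrivial translation is given the fixed point $\infty$. Two such elements commute mod $\ell$ exactly when their fixed points agree.

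### 3B. Switches

A *switch* is a modification of a hamiltonian cycle, and its *value* is the change in voltage. Switches are *independent* if any subset of them can be made, with the values adding. The following is a variant of Marušič's method [8, 9].

**Lemma 3.4.** *Let $C$ be a hamiltonian cycle in $\operatorname{Cay}(G/G';S)$ with independent switches of values $\gamma_1,\dots,\gamma_k$, and let $I_\ell=\{i:\gamma_i\not\equiv0\pmod\ell\}$. Suppose $I_p$ and $I_q$ are nonempty, and none of the $2^k$ voltages is a unit. Then $I_p=I_q$ and $|I_p|\le2$. If $I_p=\{1,2\}$, then one of the primes divides both $\Pi C$ and $\gamma_1+\gamma_2$.*

*Proof.* Let $Z_\ell\subseteq\{0,1\}^k$ be the set of choices whose voltage vanishes mod $\ell$. Flipping a coordinate in $I_\ell$ carries $Z_\ell$ into its complement. Since $Z_p\cup Z_q$ is the whole cube, these sets are complementary halves, and each coordinate in $I_p\cup I_q$ interchanges them. Hence $I_p=I_q$, and flipping two such coordinates preserves both sets. This gives the last assertion.

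If $|I_p|\ge3$, start from a point of $Z_p$. The changes caused by three single flips are nonzero mod $p$, yet any two of them sum to zero. This is impossible for odd $p$. ∎

Thus **three independent switches with unit values suffice** for Lemma 2.3 to apply. So do three voltages whose pairwise differences are units. So does a voltage that is nonzero mod one prime, together with a switch whose value is nonzero only mod the other.

### 3C. Connected sums

Suppose $a$ and $s$ commute in $G/K$. Let $C_1$ and $C_2$ be disjoint cycles containing the oriented edges $g\to ga$ and $gas\to gs$, labelled $a$ and $a^{-1}$. Replacing these with the two $s$-edges $g\to gs$ and $gas\to ga$ gives their *connected sum* [5, 10]. As a flow, it is $C_1+C_2$ minus a square, so its voltage is
$$\Pi C_1+\Pi C_2-\chi(g)[a,s].$$

**Notation 3.5.** Let $K$ be $\mathbb Z_p$ or $G'$, and write bars for images in $\overline G=G/K$. Given $a\in S$ with $\bar a$ central, put
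$$m=|\bar a|,\qquad x=\chi(a),\qquad \alpha=a^m\in K,\qquad Y=\operatorname{Cay}(\overline G/\langle\bar a\rangle;S),\qquad R=|\overline G|/m.$$
Then $m\ge2$, $x^m=1$, and $mR$ is even. For a hamiltonian path $L=(s_1,\dots,s_{R-1})$ of $Y$, starting at $g_0$, put
$$g_i=g_0s_1\cdots s_i,\qquad \chi_i=\chi(g_i),\qquad \lambda_i=\chi_{i-1}[a,s_i].$$
We use the same notation for hamiltonian cycles of $Y$.

The vertices $\overline{g_ia^j}$ form a spanning cylinder with *rows* $0\le i<R$ and *columns* $j\in\mathbb Z_m$. The square between rows $i-1,i$ and columns $j,j+1$ is the *cell* $(i,j)$. Its voltage is $x^j\lambda_i$.

**Lemma 3.6.** *Let $\ell$ divide $|K|$, and calculate mod $\ell$.*

1. *If $a$ moves $\ell$, then $\alpha=0$.*
2. *Otherwise, $\psi(g)=[g,a]$ is a function on the vertices of $Y$, and $\lambda_i=\psi(g_{i-1})-\psi(g_i)$ and $[g,\alpha]=m\psi(g)$.*
3. *In (2), if $\mathbb Z_\ell$ is not central, then $\psi(g)=(\chi(g)-1)f(a)$ and $\alpha=mf(a)$. If $\mathbb Z_\ell$ is central, then $\psi$ is a homomorphism, and $\ell\mid m$ unless $\psi=0$.*

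*Proof.* For (1), note that $a$ commutes with $\alpha$. For (2), we have $\psi(gh)=\psi(g)+\chi(g)\psi(h)$, and $\psi$ vanishes on $K\langle a\rangle$. Taking the $m$th power of $gag^{-1}=[g,a]a$ gives the last formula. Part (3) follows from (2) and Lemma 3.3. ∎

We use five kinds of hamiltonian cycles in $\operatorname{Cay}(\overline G;S)$.

**Construction 3.7** (Ladders). If $m=2$, then $(L,a,L^{-1},a^{-1})$ is a hamiltonian cycle. Its voltage is $[w,a]$, where $w=s_1\cdots s_{R-1}$.

**Construction 3.8** (Row cycles). Let $m\ge3$. Orient row $i$ in the direction $a^{(-1)^i}$. Take the connected sum of the rows through cells $(i,j_i)$, where $j_i\ne j_{i+1}$. The voltage is
$$\sum_{i=0}^{R-1}(-1)^i\chi_i\alpha+\sum_{i=1}^{R-1}(-1)^ix^{j_i}\lambda_i.\tag{3.8}$$
*Sliding* at $i$ means increasing $j_i$ by $1$. This switch has value $\pm x^{j_i}(x-1)\lambda_i$. Slides at any set of pairwise nonconsecutive indices can be made independent: at each such index, take $j_{i-1}=j_{i+1}=j$ and $j_i\in\{j+1,j+2\}$.

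**Construction 3.9** (Split cycles). Let $R\ge2$ and $2\le k\le m-2$. Cover rows $0$ and $1$ by the boundaries of two rectangles, $C'$ on columns $0,\dots,k-1$ and $C''$ on columns $k,\dots,m-1$. Orient both in the direction $a$ along row $0$. Attach rows $2,\dots,R-1$ to $C''$ as in a row cycle, with $k\le j_2\le m-2$, and call the result $C^*$. We attach $C'$ in one of two ways.

1. Suppose $R\ge3$ and $k=2$, and take $j_3\neq0$ if $R\ge4$. Attach $C'$ through the cell $(2,0)$. Modulo a prime that $a$ does not move, the voltage exceeds (3.8) by $\lambda_2-\lambda_1$. Indeed, the contribution $(m-1)\lambda_1+\lambda_2$ has become $(m-2)\lambda_1+2\lambda_2$.

2. Suppose $b\in S^{\pm1}$ and $\bar b=\bar a^k$, with $k\le m/2$. For $0\le i\le k-2$, a square with sides $a$ and $b$ joins the edge $(i,i+1)$ of row $0$ to its translate by $k$, and another joins it to its translate by $-k$. Both translates lie in $C^*$. The corresponding connected sums of $C^*$ with the reverse of $C'$ have voltages
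$$\Pi C^*-\Pi C'+x^i[a,b]\qquad\text{and}\qquad \Pi C^*-\Pi C'-x^{i-k}[a,b].$$

**Construction 3.10** (Combs). Let $m$ be even and $R\ge2$. Take all cells $(i,2j)$ with $0\le j<m/2$, and one cell $(i_j,2j-1)$ for each $1\le j<m/2$. The boundary of this region is a hamiltonian cycle, with voltage
$$\sum_{j=0}^{m/2-1}x^{2j}\sum_{i=1}^{R-1}\lambda_i+\sum_{j=1}^{m/2-1}x^{2j-1}\lambda_{i_j}.$$

**Construction 3.11** (Spirals). Let $m=3$, and let $D=(s_1,\dots,s_R)$ be a hamiltonian cycle of $Y$. For signs $\epsilon_i$, the walk
$$(a^{2\epsilon_0},s_1,a^{2\epsilon_1},s_2,\dots,a^{2\epsilon_{R-1}},s_R)$$
is a hamiltonian cycle if $\sum\epsilon_i$ has the appropriate residue mod $3$. If $\epsilon_i=-\epsilon_{i-1}$, then reversing these two signs is a switch of value $\pm x^j(1+x)^2\lambda_i$ for some $j$. This is a unit multiple of $\lambda_i$, because $x^3=1$.

Two signs can produce any residue mod $3$. So, if $R\ge2k+2$, there is a spiral with independent switches at $i=1,3,\dots,2k-1$. The same is true for $R=2k$ if $D$ is closed in $\overline G$.

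**Notation 3.12.** Suppose $K=G'$, and $c\in S$ has order $n\ge2$ in $\overline G/\langle\bar a\rangle$. Let $r=R/n$, and let $(d_1,\dots,d_{r-1})$ be a hamiltonian path in $\operatorname{Cay}(\overline G/\langle\bar a,\bar c\rangle;S)$. For any choice of signs,
$$(c^{\pm(n-1)},d_1,c^{\pm(n-1)},\dots,d_{r-1},c^{\pm(n-1)})$$
is a hamiltonian path of $Y$, which we call a *$c$-path*. We are free to invert all of the $d_i$ simultaneously.

## 4. Cases with a generator that is central mod $q$

Suppose a graph has a hamiltonian cycle $g_0,\dots,g_{R-1}$, and an edge from $g_0$ to $g_k$ with $0<k<R$. Then this edge lies on the hamiltonian path
$$g_{k-1},\dots,g_0,g_k,\dots,g_{R-1}.\tag{$*$}$$
The next lemma is independent of Assumptions 3.1.

**Lemma 4.1.** *Let $S$ generate a finite group $X$ with a normal subgroup $K$ of odd prime order. Suppose $a\in S$ does not centralize $K$, and its image in $X/K$ is central of order $2$. Let $E=K\langle a\rangle$, and assume*

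- *$\operatorname{Cay}(X/E;S)$ is hamiltonian or has two vertices, and*
- *some $b\in S\setminus E$ does not commute with $a$.*

*Then $\operatorname{Cay}(X;S)$ has a hamiltonian cycle that uses $a$.*

*Proof.* The subgroup $E$ is normal, and is dihedral of order $2|K|$. Let $R=|X:E|$. By the ladder construction and Lemma 2.3, we may assume that the product of the labels along every hamiltonian path of $\operatorname{Cay}(X/E;S)$ commutes with $a$. In particular, $R>2$.

Let $(s_1,\dots,s_R)$ be a hamiltonian cycle of $\operatorname{Cay}(X/E;S)$. Some $s_i$ does not commute with $a$, since otherwise the path $(*)$ through a $b$-edge would contradict our assumption. Extend the sequence periodically, and put
$$g_i=s_1\cdots s_i,\qquad g=g_R\in E,\qquad a_i=g_iag_i^{-1}.$$
The path from $g_{i+1}$ to $g_{i+R}=gg_i$ is hamiltonian, so $a_{i+1}=a_{i+R}=ga_ig^{-1}$. Hence $a_i=g^iag^{-i}$. The $a_i$ are not all equal, so $\langle a,g\rangle=E$. Since $a_R=gag^{-1}$, the element $g^{R-1}$ commutes with $a$. It is therefore central in $E$, so it is trivial.

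It follows that $(u,i)\mapsto ug^{-i}g_i$ is a well-defined bijection $E\times\mathbb Z_R\to X$. Right multiplication by $(a,0)$ corresponds to right multiplication by $a$, and right multiplication by $(g,1)$ corresponds to right multiplication by $s_{i+1}$. So $\operatorname{Cay}(X;S)$ has a spanning subgraph isomorphic to
$$\operatorname{Cay}\bigl(E\times\mathbb Z_R;\ (a,0),(g,1)\bigr).$$
This graph is connected, because $(g,1)^R=(g,0)$. By Theorem 1.1 it has a hamiltonian cycle, which must use $(a,0)$ because the group is not cyclic. ∎

For the rest of this section, let $a\in S$ be central mod $q$. It is not central mod $p$, by Assumption 3.1(3). Use Notation 3.5 with $K=\mathbb Z_p$. Since $\overline G$ is nonabelian, its central quotient $\overline G/\langle\bar a\rangle$ is not cyclic, so $R\ge4$. Theorem 1.1 gives a hamiltonian cycle $D$ in $Y$.

**Case 4.2.** *Assume $a$ moves $p$.*

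*Proof.* Suppose some $b\in S$ with $\bar b\notin\langle\bar a\rangle$ does not commute with $a$. If $m=2$, apply Lemma 4.1. If $m\ge3$, take a path $(*)$ through a $b$-edge. Sliding at that edge changes the voltage.

Otherwise, $\alpha$ and all $\lambda_i$ vanish, and some $b\in S^{\pm1}$ has $[a,b]\ne0$ and $\bar b=\bar a^k$ with $1\le k\le m/2$. If $k=1$, apply Corollary 2.4 to a ladder or row cycle. If $k\ge2$, Construction 3.9(2) gives the voltage $[a,b]$. ∎

**Case 4.3.** *Assume $a$ does not move $p$.*

*Proof.* The function $\psi$ of Lemma 3.6 is not constant. So the $\lambda_i$ around $D$ have sum $0$, but are not all $0$.

If $m=2$, then $a^2\ne e$ by Lemma 3.6(2), and Corollary 2.4 applies to $a$ and $a^{-1}$.

If $m=3$, start $D$ so that $\lambda_1\ne0$, and use a spiral switch.

Let $m\ge4$. If the $\lambda_i$ are not all equal, start $D$ so that $\lambda_1\ne\lambda_2$, and compare a row cycle with Construction 3.9(1). If they all equal $\lambda\neq0$, then $p\mid R$. Since $mR$ is even, the planar $m\times R$ grid in the cylinder has a hamiltonian cycle. By Pick's theorem it encloses $mR/2-1$ cells, so its voltage is $\pm\lambda$. ∎

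**Assumption 4.4.** From now on, no element of $S$ is central mod $p$ or central mod $q$. We take $K=G'$, so $\overline G=G/G'$.

## 5. Case with $|\overline G:\langle\bar a\rangle|=2$

Here we may need to lift from a generalized Petersen graph in $G/\mathbb Z_q$. Lehner, Maghsoudi and Miraftab [7] use this strategy when $|\bar a|$ is prime. The cycles below are constructed for arbitrary $|\bar a|$.

**Case 5.1.** *Assume $\{a,b\}$ is a full pair, $|\overline G:\langle\bar a\rangle|=2$, and $\bar b\notin\langle\bar a\rangle$.*

*Proof.* Let $\lambda=[a,b]$. The hamiltonian cycle $(a^{m-1},b,a^{-(m-1)},b^{-1})$ has voltage $(1+x+\dots+x^{m-2})\lambda$. Modulo a prime moved by $a$, this is $-x^{-1}\lambda$. So we may assume
$$x\equiv1\quad\text{and}\quad m\equiv1\pmod p.$$
By Lemma 3.6(3), $\mathbb Z_p$ is not central, so $\chi(b)\equiv-1\pmod p$.

Choose $f$ mod $p$ with $f(b)=0$, scaled so that $f(a)=1$. Give $g\in G/\mathbb Z_q$ the coordinates $(i,f(g),\chi(g)\bmod p)$, where $\bar g$ is $\bar a^i$ or $\bar a^i\bar b$. Then $\operatorname{Cay}(G/\mathbb Z_q;S)$ has a spanning subgraph on $\mathbb Z_m\times\mathbb Z_p\times\{\pm1\}$ with edges
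$$(i,j,\epsilon)\xrightarrow{\ a\ }(i+1,j+\epsilon,\epsilon),\qquad (i,j,1)\xrightarrow{\ b\ }(i,j,-1).$$
Regard $(i,j)$ as a point in column $i$, at height $j\in\{0,\dots,p-1\}$. The $a$-edges form lines of slope $\pm1$ on a torus, and a $b$-edge turns from one line to the other.

*Construction of the cycles.* Let $h\in\{2,4\}$ with $m\ge h+2$. Let $C_h$ be the union of:

1. the $2p$ segments of slope $\pm1$ from column $h+1$ to column $m$ (which is column $0$), called *strands*;
2. the $b$-edges at the points $(0,j)$ with $j$ even;
3. the *billiard paths* in the rectangle $[0,h]\times[0,p-1]$ that start and end at points $(0,j)$ with $j$ odd, and use a $b$-edge for each bounce off the top, bottom or right side;
4. the images of (2) and (3) under the reflection $(i,j,\epsilon)\mapsto(h+1-i,j,-\epsilon)$.

Each billiard path has $2h$ diagonal steps. Together, these paths cover both vertices over each point of the rectangle with $i+j$ odd. (No corner is such a point.) Their reflections cover the points with $i+j$ even in columns $1,\dots,h+1$. So $C_h$ is a $2$-factor, and each of its components contains a strand.

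Follow a component. On arrival at the end of a strand, let $j$ be the height and $\sigma=\pm1$ the vertical direction of travel. Put $z=j$ if $\sigma=1$, and $z=p-1-j$ if $\sigma=-1$. If $z$ is even, we turn directly onto another strand. If $z$ is odd, we first follow a billiard path, on which $\sigma$ changes at each top or bottom bounce. Since strands have length $m-h-1\equiv-h\pmod p$, the value of $z$ at the next arrival is
$$\varphi(z)\equiv\begin{cases}z-h&\text{if $z$ is even},\\ \bigl((z+2h)\bmod(p-1)\bigr)-h&\text{if $z$ is odd}\end{cases}\pmod p.$$

The permutation $\varphi$ is a $p$-cycle:

- For $h=2$ it is $(1,3,\dots,p-4,\ p-1,p-3,\dots,0,\ p-2)$, where the first run is empty if $p=3$.
- For $h=4$ and $p=3,5,7$ it is $(1,0,2)$, $(0,1,2,3,4)$ and $(1,6,2,5,4,0,3)$, respectively.
- For $h=4$ and $p>7$, it adds $4$ to odd $z<p-8$ and subtracts $4$ from even $z\ge4$. The remaining values are
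$$p-8\mapsto p-3,\quad p-6\mapsto p-1,\quad 2\mapsto p-2\mapsto3,\quad 0\mapsto p-4\mapsto1.$$
For either residue of $p$ mod $4$, these link the four progressions into one cycle.

Arrivals alternate between columns $0$ and $h+1$, and $p$ is odd. So the component contains all $2p$ strands, which means $C_h$ is a hamiltonian cycle. Each $z$ occurs once on each side. Starting from $z=0$ and $\sigma=1$, the same lists show that $\sigma=-1$ exactly when $z$ is odd and $z<p-h$. The sum of $\sigma$ over the arrivals on one side is therefore $s=\min(p,h+1)$.

*The voltages.* Project $C_h$ to the two-row cylinder in $\overline G$. The net horizontal flow across each gap between columns is zero. So the projection is a sum of cells, and the coefficient $t_i$ of the cell $(1,i)$ is half the total vertical displacement of $C_h$ between columns $i$ and $i+1$. Thus $t_i=s$ for $h<i<m$.

Let $\delta_u$ be the sum of the vertical directions of the $u$th diagonal steps of the paths in (3). Then $\delta_1=c$, where $c=s-(p+1)/2$. After each odd step $u$, exactly one path bounces off the top or bottom, namely the one with $z\equiv-u\pmod{p-1}$. This determines every $\delta_u$. The paths in (4) contribute symmetrically, so for $0\le i\le h$ we have
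$$2t_i=e_i+e_{h-i},\qquad\text{where } e_i=\delta_{i+1}+\delta_{2h-i}\text{ for }i<h,\text{ and } e_h=0.$$
Writing $P=(p+1)/2$, we obtain:

| | $(\delta_u-c)_{u=1}^{2h}$ | $(s-t_i)_{i=0}^h$ |
|---|---|---|
| $h=2$ | $0,-2,-2,0$ | $P,\ p+2,\ P$ |
| $h=4,\ p\ge5$ | $0,-2,-2,-4,-4,-2,-2,0$ | $P,\ p+2,\ p,\ p+2,\ P$ |
| $h=4,\ p=3$ | $0,-2,-2,0,0,-2,-2,0$ | $2,\ 3,\ 5,\ 3,\ 2$ |

Hence the voltage of $C_h$ in $\mathbb Z_q$ is $V_h\lambda$, where $V_h=s\sum_{i=0}^{m-1}x^i-F_h$, and
$$F_2=P+(p+2)x+Px^2,\qquad F_4=\begin{cases}(1+x^2)F_2-x^2&\text{if }p\ge5,\\ (1-x+x^2)F_2+6x^2&\text{if }p=3.\end{cases}$$

*Conclusion.* Calculate mod $q$, and suppose first that $m\ge6$, so both cycles exist. If $x\ne1$, then $V_h=-F_h$, and the displayed identities show that $V_2$ and $V_4$ are not both zero. If $x=1$, then $5V_2-3V_4=2p$ for $p\ge5$, and $V_2-V_4=6$ for $p=3$. So again they are not both zero, and Lemma 2.3 applies.

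If $m<6$, then $m=4$ and $p=3$. Now $V_2$ is $3$, $1$ or $-5x$, according as $x=1$, $x=-1$ or $x^2=-1$. So we may assume $q=5$. Then $|G|=120$, and Theorem 2.8 applies. ∎

## 6. Case with $\mathbb Z_q$ central

**Case 6.1.** *Assume $\mathbb Z_q\subseteq Z(G)$.*

*Proof.* Then $\mathbb Z_p$ is not central. If there is a full pair, call it $\{a,c\}$, where $a$ moves $p$.

If there is none, choose any $a\in S$ that moves $p$, and any $c\in S$ with $[a,c]\not\equiv0\pmod q$. In this situation, each generator shares its fixed point mod $p$ with a generator that it fails to commute with mod $q$. At least two fixed points occur. So $|S|\ge4$, and $\langle S\setminus\{s\}\rangle\supseteq G'$ for every $s\in S$. Therefore $S$ is irredundant in $\overline G$, and every element of $S\setminus\{a\}$ occurs on every hamiltonian path of $Y$.

In either situation, a hamiltonian path of $Y$ that uses $c$ has some $\lambda_i\not\equiv0\pmod p$. Sliding at $i$ changes the voltage only mod $p$. So it suffices to find such a path for which (3.8) is nonzero mod $q$.

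Use Notation 3.12, and let $\lambda=[a,c]$. By Lemma 3.6(3), $q$ divides both $m$ and $n$. Modulo $q$, we have $\lambda_i=[a,s_i]$, and the first sum in (3.8) does not depend on the path.

**Subcase 6.1.1.** *Assume $n$ is even.* Reversing the first run of a $c$-path changes (3.8) by $\pm2\lambda$ mod $q$. So one of the two paths is suitable.

**Subcase 6.1.2.** *Assume $n$ is odd and $r\ge2$.* Replace the initial part $(c^{n-1},d_1,c^{n-1})$ of a $c$-path with
$$\bigl((d_1,c^\epsilon,d_1^{-1},c^\epsilon)^{(n-1)/2},d_1\bigr),\qquad\epsilon=\pm1.$$
The two resulting values of (3.8) differ by $2(n-1)\lambda\not\equiv0\pmod q$.

**Subcase 6.1.3.** *Assume $n$ is odd and $r=1$.* Then $m$ is even. Also, $\bar a$ and $\bar c$ generate $\overline G$, so $\{a,c\}$ is full. Every comb on $(c^{n-1})$ has voltage $(mn/2-1)\lambda\equiv-\lambda\pmod q$.

If $c$ moves $p$, then changing $i_1$ from $1$ to $2$ changes the voltage mod $p$. If $c$ does not move $p$, and $x\not\equiv-1\pmod p$, then the voltage is $-x^{-1}\lambda$ mod $p$. So we may assume $\chi(c)=1$ and $x\equiv-1\pmod p$.

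Now use the cosets of $\langle\bar c\rangle$ as rows. Their number $R'$ is even, because $\chi$ has order $2$ and is trivial on $c$. Along the path $(a^{R'-1})$, we have $\lambda_i\equiv-\lambda\pmod q$ and $\lambda_i\equiv(-1)^i\lambda\pmod p$. So a row cycle has voltage $\lambda$ mod $q$.

If $|\bar c|\ge4$, then Construction 3.9(1) changes this voltage only mod $p$. If $|\bar c|=3$, then $\overline G=\langle\bar a\rangle\times\langle\bar c\rangle$ and $R'=m\ge6$. A spiral over the closed cycle $(a^m)$ then has three independent switches with unit values. ∎

**Assumption 6.2.** From now on, neither $\mathbb Z_p$ nor $\mathbb Z_q$ is central.

Each generator now has a pair of fixed points, one mod $p$ and one mod $q$. Neither coordinate is constant on $S$, so some two generators differ in both coordinates. Hence **there is a full pair**.

## 7. Case where an element of a full pair moves exactly one prime

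**Case 7.1.** *Assume $\{a,c\}$ is a full pair, and $a$ moves $p$ but not $q$.*

*Proof.* By Lemma 3.3, $c$ moves $q$, so $\bar c\notin\langle\bar a\rangle$.

If $m=2$, then $a^2$ generates $\mathbb Z_q$, by Lemma 3.6. Lemma 4.1 gives a hamiltonian cycle in $\operatorname{Cay}(G/\mathbb Z_q;S)$ that uses $a$, so Corollary 2.4 applies. If $R=2$, then Case 5.1 applies. So let $m,R\ge3$.

Scale so that $f(a)=1$ mod $q$. Then $\lambda_i\equiv\chi_{i-1}-\chi_i\pmod q$, and (3.8) becomes
$$(m-2)\sum_{i=0}^{R-1}(-1)^i\chi_i+\chi_0-(-1)^R\chi_{R-1}\pmod q.\tag{7.1}$$
Sliding at a $c$-edge changes the voltage only mod $p$. We may therefore assume that (7.1) vanishes for every hamiltonian path of $Y$ that uses $c$.

**Subcase 7.1.1.** *Assume $m\ge4$ and $\max(m,R)\ge5$.* There is a $c$-path with $\lambda_1\not\equiv\lambda_2\pmod q$. For $n\ge3$, this is because $\lambda_2=\chi(c)\lambda_1$. For $n=2$, we have $\lambda_1\equiv2$ and $\lambda_2\equiv\chi(d_1)-1$, and $\chi(d_1)$ and $\chi(d_1^{-1})$ cannot both be $3$ mod $q$.

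Construction 3.9(1) now has nonzero voltage mod $q$. The last edge of the path is a $c$-edge, and we can slide at it:

- if $R=3$, take $j_2\in\{2,3\}$;
- if $R=4$, take $j_2=2$ and $j_3\in\{3,4\}$;
- if $R\ge5$, the only restriction on $j_{R-1}$ is that it differs from $j_{R-2}$.

**Subcase 7.1.2.** *Assume $m=4$ and $R=3$.* Then $y=\chi(c)$ has order $3$ mod $q$, so $q\ne5$. For the path $(c,c)$, the value of (7.1) is $3-2y+3y^2\equiv-5y\not\equiv0$, a contradiction.

**Subcase 7.1.3.** *Assume $m=3$ or $m=R=4$.* Then $R$ is even. Choose a hamiltonian cycle $D$ of $Y$ with at least two edges labelled $c^{\pm1}$, one of which is the first. (Take $(c^R)$, or a ladder or row cycle whose rows are the cosets of $\langle c\rangle$.)

By (3.8), the path obtained by deleting the $i$th edge of $D$ gives the voltage $\pm(v-(-1)^i\lambda_i)$ mod $q$, where $v$ is independent of $i$. All of these vanish, so $\lambda_i+\lambda_{i+1}\equiv0$, which means $\chi_{i-1}\equiv\chi_{i+1}$. Hence $\chi$ takes just two values mod $q$, and $\chi_i\equiv(-1)^i$. Now (7.1) says
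$$q\mid(m-2)R+2.$$

Suppose $m=R=4$, so $q=5$. Consider the three combs on $(s_1,s_2,s_3)$. Their voltages are
$$(1+x^2)(\lambda_1+\lambda_2+\lambda_3)+x\lambda_i,\qquad i=1,2,3.$$
Modulo $5$, these are $6,2,6$. If all three vanish mod $p$, then $\lambda_1\equiv\lambda_2\equiv\lambda_3\not\equiv0$, so $3(1+x^2)+x\equiv0\pmod p$. This is impossible if $x^2\equiv-1$, and it forces $p=5$ if $x\equiv-1$. So one of the voltages is a unit.

Suppose $m=3$, so $q\mid R+2$ and $R\ne6$. If $R=4$, then $q=3$ and $|G|=36p$, so Theorem 2.8 applies. If $R\ge8$, take a spiral over $D$ with switches at $1,3,5$. All three values are nonzero mod $q$, and the first is nonzero mod $p$. So Lemma 3.4 applies. ∎

## 8. Cases where $a$ moves both primes and $|\bar a|>2$

**Assumption 8.1.** From now on, each element of each full pair moves both primes or neither. Let $\{a,b\}$ be a full pair. By Lemma 3.3, we may assume $a$ moves both primes. So $x-1$ is a unit and $\alpha=0$.

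**Lemma 8.2.** *Let $d\in S$, let $u$ be a unit, and let $X$ and $X'$ range independently over the same two elements of $G'$, whose difference is a unit. If all four elements $X-\chi(d)X'+u[a,d]$ are voltages of hamiltonian cycles, then one of them is a unit.*

*Proof.* If not, the argument of Lemma 3.4 gives a prime $\ell$ with $\chi(d)\equiv1$ and $[a,d]\equiv0\pmod\ell$. Since $a$ moves $\ell$, Lemma 3.3 shows that $d$ is central mod $\ell$. This contradicts Assumption 4.4. ∎

**Case 8.3.** *Assume $m\ge3$ and $\bar b\notin\langle\bar a\rangle$.*

*Proof.* Use row cycles on a $b$-path, with $n$ and $r$ as in Notation 3.12. Every slide at a $b$-edge has unit value. If $r\ge3$, there are three independent such slides.

**Subcase 8.3.1.** *Assume $r=2$.* Take $L=(b^{n-1},d,b^{-(n-1)})$, so $\lambda_{R-i}=-\chi(d)\lambda_i$ for $1\le i<n$. Choose $j_i=j_{R-i}$ for $2\le i\le R-2$, and let $j_1$ and $j_{R-1}$ range over $\{j_2+1,j_2+2\}$. Then (3.8) has the form required in Lemma 8.2.

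**Subcase 8.3.2.** *Assume $r=1$ and $n\ne3$.* If $n=2$, the voltage is a unit multiple of $[a,b]$. If $n\ge6$, there are three independent slides. The same holds if $m,n\ge4$: take $j_i\in\{0,1\}$ for odd $i$, and $j_i\in\{2,3\}$ for even $i$.

Since $mn$ is even, only $(m,n)=(3,4)$ remains. Consider
$$(j_1,j_2,j_3)=(0,1,2),\quad(0,1,0),\quad(0,2,0).$$
The second differs from each of the others by one slide. The third differs by one slide from $(1,2,0)$, whose voltage is $x$ times that of the first. So each prime divides at most one of the three voltages.

**Subcase 8.3.3.** *Assume $r=1$ and $n=3$.* Then $m$ is even. Let $y=\chi(b)$ and write $\bar b^3=\bar a^k$, so $y^3=x^k$. Up to units, the voltages are $1-yx^t$ for $1\le t<m$.

Suppose none of these is a unit. No prime divides two consecutive ones. So we may assume $p$ divides those with $t$ odd, and $q$ divides those with $t$ even. From $t=1,3$ we get $x\equiv y\equiv-1\pmod p$, so $k$ is odd. From $t=2$ we get $x^{k+6}\equiv1\pmod q$, so $x$ has odd order mod $q$. However, $x^4=1$ if $m=4$, and $t=2,4$ give $x^2\equiv1\pmod q$ if $m\ge6$. So $x\equiv1\pmod q$, a contradiction. ∎

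In the other two cases of this section, $\bar b\in\langle\bar a\rangle$. After inverting $b$ if necessary, write $b=\gamma a^k$ with $\gamma\in G'$ and $1\le k\le m/2$. Since $[a,b]=(x-1)\gamma$, we may scale so that $\gamma=1$.

We may also assume $k\ge2$. Indeed, a row cycle has at least three edges labelled $a^{\pm1}$. If $k=1$, relabelling these with $b^{\pm1}$ gives independent switches with unit values.

As in [6, 10], we can replace a subpath $(a^{k+1})$ with
$$(b,a^{-(k-1)},b).\tag{$\dagger$}$$
The value of this switch is a unit multiple of $1+x$.

**Case 8.4.** *Assume $m\ge3$ and $\bar b\in\langle\bar a\rangle\ne\overline G$.*

*Proof.* The set $S\setminus\{b\}$ generates $\overline G$, so its elements commute modulo one of the primes, say $p$. By Assumption 3.1(3), $[a,d]\not\equiv0\pmod q$ for all $d\in S\setminus\{a,b\}$. So, on any hamiltonian path of $Y$, every $\lambda_i$ is zero mod $p$ and nonzero mod $q$.

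All of the voltages in Construction 3.9(2) are therefore nonzero mod $p$. If $k\ge3$, the choices $i=0,1$ give different voltages mod $q$. If $k=2$ and $x^2=1$, the two choices with $i=0$ differ by $2[a,b]$.

By Assumption 8.1, we may now assume that $k=2$ and $b$ moves both primes, so $1+x$ is a unit. If $R\ge3$, apply $(\dagger)$ in row $0$ of a row cycle. This makes the voltage nonzero mod $p$, and sliding at $R-1$ changes it only mod $q$.

If $R=2$, take $(w,d,w'^{-1},d^{-1})$, where each of $w$ and $w'$ is either $(a^{m-1})$ or $(b,a^{-1},b,a^{m-4})$. The voltages are $X-\chi(d)X'-x^{-1}[a,d]$ with $X,X'\in\{0,1+x\}$, so Lemma 8.2 applies. ∎

**Case 8.5.** *Assume $m\ge3$ and $\langle\bar a\rangle=\overline G$.*

*Proof.* Applying $(\dagger)$ to $(a^m)$ gives the voltage $1+x$. So we may assume $x\equiv-1\pmod p$, and then $m$ is even. In a voltage, an edge labelled $b$ that leaves $\bar a^j$ contributes $x^j$, and an edge labelled $b^{-1}$ that enters $\bar a^j$ contributes $-x^j$.

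**Subcase 8.5.1.** *Assume $k$ is even.* Then $b$ does not move $p$, so $x^k=1$ by Assumption 8.1. If $k=2$, apply Case 5.1 with $a$ and $b$ interchanged. If $k=m/2$, the hamiltonian cycle $(b,a^{-(k-1)},b^{-1},a^{k-1})$ has voltage $1-x$.

Otherwise, $k\ge4$ and $m\ge2k+2$. The cycle $(b,a^{-(k-3)},b,a^{m-k-3})$ misses only the vertices $\bar a^j$ with $j=1,2,k+1,k+2$. We can insert them by replacing the edge that leaves $\bar a^{1-k}$ with $(b^2,a,b^{-2})$. Alternatively, we can replace the edge that leaves $\bar a^{2k+1}$ with $(b^{-2},a,b^2)$. The two voltages are
$$1+x^3\pm2x(1-x).$$
They are $\mp4$ mod $p$, and they are distinct mod $q$.

**Subcase 8.5.2.** *Assume $k$ is odd.* Let $N=pq$ if $x=-1$, and $N=p$ otherwise. We work in $G$ or $G/\mathbb Z_q$, respectively, and write $ta^j$ as $(t,j)\in\mathbb Z_N\times\mathbb Z_m$. Then
$$(t,j)\,a=(t,j+1),\qquad (t,j)\,b^{\pm1}=(t+(-1)^j,\ j\pm k).$$
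Call $\{t\}\times\mathbb Z_m$ *level* $t$, and let
$$U=(b,a^{k-2},b^{-1},a^{-(k-2)}),\qquad V=(b,a^{m-k},b^{-1},a^{-(m-k)}).$$
The path $U$ leads from $(t,0)$ to $(t+2,0)$. It visits $k,\dots,2k-2$ in level $t+1$, and $0,\dots,k-2$ in level $t+2$. The path $V$ leads from $(t,k-1)$ to $(t+2,k-1)$, and visits the other vertices of these two levels. So, with $h=(N-1)/2$,
$$C=(U^h,\ b,\ a^{m-k-1},\ b,\ V^{-h},\ a^{-(k-1)})$$
is a hamiltonian cycle. If $N=pq$, we are done.

Otherwise, $x\not\equiv\pm1\pmod q$, and the voltage in $\mathbb Z_q$ is
$$\Pi C=h(1-x^{k-2})+1+x^{-1}-h(x^{k-1}-x^{-1})=(1+x^{-1})\bigl(1+h(1-x^{k-1})\bigr).$$
This is nonzero if $x^{k-1}\equiv1$. If $x^{k-1}\not\equiv1$, then in one pair of levels replace $U$ and $V$ with
$$(b,a^{-(m-k)},b^{-1},a^{m-k})\qquad\text{and}\qquad(b,a^{-(k-2)},b^{-1},a^{k-2}).$$
These have the same endpoints as $U$ and $V$, and together cover the same vertices. The value of this switch is $(x-x^{-1})(1-x^{k-1})\not\equiv0\pmod q$. ∎

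## 9. Cases where $a$ moves both primes and $|\bar a|=2$

Call an involution that inverts $G'$ a *reflection*. By Lemma 3.6(1), a generator that moves both primes and has order $2$ in $\overline G$ is a reflection.

**Assumption 9.1.** By Section 8, we may assume that each element of each full pair either is a reflection or centralizes $G'$. In particular, $a$ is a reflection.

Put $f(g)=[g,a]/2\in\mathbb Z_{pq}$. Then $f(gh)=f(g)+\chi(g)f(h)$, and the ladder on a path with product $w$ has voltage $2f(w)$.

**Case 9.2.** *Assume some element of $S$ centralizes $G'$.*

*Proof.* By Assumption 4.4, this element forms a full pair with $a$, so we may call it $b$. Scale so that $f(b)=1$. Use Notation 3.12 for $b$-paths. Since $\bar a\notin\langle\bar b\rangle$, we have $n=|\bar b|$. If $r=1$, apply Case 5.1 with $a$ and $b$ interchanged.

Let $r\ge2$, $d=d_1$, and $z=\chi(d)$. If $d$ moves both primes, then $\{b,d\}$ is full, so $z=-1$. Thus, in any event, $z\equiv\pm1$ modulo at least one prime.

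The initial part $(b^{\pm(n-1)},d,b^{\pm(n-1)})$ of a $b$-path can be replaced with
$$P_j=\bigl((d,b,d^{-1},b)^j,\ b^{n-1-2j},\ d,\ b^{-(n-1-2j)}\bigr),\qquad 0\le2j<n.$$
Keep the remaining labels fixed. Then there is a constant $v$ such that
$$f(w)=v\pm(n-1)\pm z(n-1)$$
for the four original choices, and
$$f(w)=v+(n-1)(1-z)+j(3z-1)$$
for $P_j$. Inverting $b$ throughout $P_j$ negates $f(w)-v$.

**Subcase 9.2.1.** *Assume $n-1$ is a unit.* Reversing the runs of a $b$-path gives $r$ independent switches with unit values. This suffices if $r\ge3$. If $r=2$, then $v=f(d)=-[a,d]/2$, so Lemma 8.2 applies.

**Subcase 9.2.2.** *Assume $n\ge5$.* Modulo a prime where $z\equiv\pm1$, both $3z-1$ and $3z^{-1}-1$ are nonzero. Modulo the other prime, at least one of them is nonzero. So, after inverting the $d_i$ if necessary, $3z-1$ is a unit. Then $P_0,P_1,P_2$ give voltages whose pairwise differences are units.

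**Subcase 9.2.3.** *Assume neither of the preceding subcases applies.* Then $n=4$, and we may assume $p=3$. If $v\not\equiv0\pmod3$, then one of $v\pm3+3z$ is a unit. If $v\equiv0\pmod3$, then one of the values $v\pm2$ obtained from $P_1$ is a unit. ∎

**Case 9.3.** *Assume every element of $S$ is a reflection.*

*Proof.* The group $\overline G$ is an elementary abelian $2$-group, and $|G'|$ is odd. So the subgroup $\ker\chi$, of index $2$, is $G'\times E$ for an elementary abelian $2$-group $E$. Since $[a,E]\subseteq E\cap G'$, the element $a$ inverts $\ker\chi$. Hence $G$ is generalized dihedral. If $|S|=2$, the Cayley graph is a cycle. Otherwise, $\{a,b\}$ does not generate $\overline G$, so $4$ divides $|G|$, and Theorem 2.7 applies. ∎

**Case 9.4.** *Assume neither of the two preceding cases applies.*

*Proof.* Now every full pair consists of two reflections, and some $d\in S$ is not a reflection. So $d$ is in no full pair. The fixed points of $a$ and $b$ differ modulo both primes. We may therefore name the primes so that $d$ has the same fixed point as $a$ mod $p$, and the same fixed point as $b$ mod $q$. Hence $d$ moves both primes and $|\bar d|\ge3$. Also, $[d,a]$ generates $\mathbb Z_q$, and $[d,b]$ generates $\mathbb Z_p$.

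**Subcase 9.4.1.** *Assume $S=\{a,b,d\}$.* Let $n=|\overline G:\langle\bar a,\bar b\rangle|$ and $k=|\langle\bar a,\bar b\rangle|/2\in\{1,2\}$. Then $(d^{n-1},b,d^{-(n-1)},a)^k$ is a hamiltonian cycle in $\operatorname{Cay}(\overline G;S)$. Its voltage is $(b'a)^k$, where $b'=d^{n-1}bd^{-(n-1)}$. Modulo each prime, $d$ preserves the fixed point of $a$ or of $b$, so the reflections $b'$ and $a$ still have different fixed points. Hence $b'a$ generates $G'$, and so does $(b'a)^k$.

**Subcase 9.4.2.** *Assume $|S|\ge4$.* If $\bar a\in\langle\bar d\rangle$, then $S\setminus\{a\}$ generates $\overline G$, so its elements commute mod $q$. Similarly, if $\bar b\in\langle\bar d\rangle$, then the elements of $S\setminus\{b\}$ commute mod $p$. These cannot both happen, because a fourth generator would then commute with $d$, contrary to Assumption 3.1(3). By symmetry, assume $\bar b\notin\langle\bar d\rangle$.

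Use the cosets of $\langle\bar d\rangle$ as rows. The images of $a$ and $b$ generate a nontrivial proper subgroup of $\overline G/\langle\bar d\rangle$, so $R\ge4$. Traversing the cosets of this subgroup one at a time, we find a hamiltonian path of $Y$ that ends with a $b$-edge. Sliding at this edge changes the voltage only mod $p$.

If $\bar a\notin\langle\bar d\rangle$, we can also make the path begin with an $a$-edge. Sliding there is independent of the slide at the last edge, and changes the voltage only mod $q$. So Lemma 3.4 applies.

If $\bar a\in\langle\bar d\rangle$, then $\bar a=\bar d^{\,k}$ with $k=|\bar d|/2\ge2$, and all $\lambda_i$ vanish mod $q$. Construction 3.9(2), with $d$ and $a$ in the roles of $a$ and $b$, gives a voltage congruent to $[d,a]\not\equiv0\pmod q$. Since $R\ge4$, the slide at the last edge is still available, and it yields a unit voltage. ∎

This completes the proof of Theorem 1.4.
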